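\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[All localized states for massless Dirac equations]{All localized states for massless cubic Dirac equations in honeycomb structures}
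\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all stationary solutions vanishing at infinity of the massless cubic Dirac equation of two-dimensional honeycomb structures, for all real values of the two coupling constants and with no symmetry assumption. They are given by an explicit formula in terms of a meromorphic function whose derivative is a square. The action is finite exactly when this function is rational, and exactly when the solution is $o(|x|^{-1/2})$; the latter condition is sharp. We find all possible pairs of action level and decay rate. For a positive nonlinearity we also prove that the solutions of degree $d$ form a nondegenerate critical manifold of dimension $2d+4$ and relative Morse index $3d-2$. In particular, the ground state is unique up to conformal transformations.
\end{abstract}

\maketitle

\tableofcontents

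\section{Introduction}

Besides its role in relativistic quantum mechanics, the Dirac equation governs waves in graphene and in other media with the symmetry of a honeycomb lattice. Fefferman and Weinstein \cite{FW} proved that the dispersion bands of a generic honeycomb Schr\"odinger operator have conical crossings. For the cubic Schr\"odinger/Gross--Pitaevskii equation, the envelope of a wave packet concentrated at such a crossing obeys a massless cubic Dirac system. This was derived formally in \cite{FW2} and justified in \cite{AS}. After a normalization, the zero modes $\psi:\R^2\to\C^2$ of that system solve
\be\label{system}
\left\{\begin{aligned}
(\partial_{x_1}+i\partial_{x_2})\psi_2&=i(\beta_1|\psi_1|^2+2\beta_2|\psi_2|^2)\psi_1,\\
(\partial_{x_1}-i\partial_{x_2})\psi_1&=i(2\beta_2|\psi_1|^2+\beta_1|\psi_2|^2)\psi_2,
\end{aligned}\right.
\ee
where $\beta_1,\beta_2$ depend on the lattice potential.\footnote{This is the system that corresponds to the action and to the radial equations of \cite{B}. In some displays of that paper $\beta_1$ and $2\beta_2$ are interchanged. Since we treat all real $\beta_1,\beta_2$, both readings are covered.} These are the Euler--Lagrange equations of the action
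\[
\cL(\psi)=\frac12\int_{\R^2}\langle\cD\psi,\psi\rangle-\int_{\R^2}G(\psi),\qquad \psi\in E:=\mathring H^{\frac12}(\R^2,\C^2)\subset L^4(\R^2,\C^2),
\]
where $\cD\psi=-i\big((\partial_{x_1}+i\partial_{x_2})\psi_2,(\partial_{x_1}-i\partial_{x_2})\psi_1\big)$ and
\[
G(\psi)=\frac{\beta_1}{4}(|\psi_1|^4+|\psi_2|^4)+\beta_2|\psi_1|^2|\psi_2|^2 .
\]

For $0<\beta_2\leq\beta_1$, Borrelli \cite{B} constructed solutions of the form
\be\label{ansatz}
\psi=\begin{pmatrix} iu(r)e^{i\vartheta}\\ v(r)\end{pmatrix},\qquad |u|\asymp r^{-1},\quad |v|\asymp r^{-2}\quad\text{as } r\to\infty,
\ee
and showed that they have least action among solutions with this symmetry. Borrelli and Frank \cite{BF} proved that every $L^4$ solution is $O(|x|^{-1})$. For $\beta_1,\beta_2>0$ they also classified the rotationally equivariant solutions of any angular momentum.

Without symmetry, the classification results we know of concern the \emph{isotropic} case $\beta_1=2\beta_2=1$, which is the spinorial Yamabe equation. There the ground states were identified by Borrelli, Malchiodi and Wu \cite{BMW}, and the nondegeneracy of that family is due to Isobe \cite{I}. Recently Xu \cite{X} showed that the nonzero action levels are exactly $\pi,3\pi,4\pi,5\pi,\dots$. He attaches to each finite-action solution a rational map with even ramification orders, using the spinorial Weierstrass representation (see \cite{A}) and the classification of constant mean curvature bubbles \cite{BC}. These geometric tools require $\beta_1=2\beta_2$, a relation which a honeycomb potential has no reason to satisfy.

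We solve \eqref{system} for all couplings. By a \emph{solution} we mean a distributional solution in $L^4_{loc}$, and we call it \emph{localized} if $\psi(x)\to0$ as $|x|\to\infty$. Solutions are smooth, and those in $L^p(\R^2)$ for some $4\leq p<\infty$ are localized (Lemma \ref{regularity}). We first assume that $G>0$ on $\C^2\setminus\{0\}$, that is,
\be\label{positive}
\beta_1>0,\qquad \beta_1+2\beta_2>0 .
\ee

Let $z=x_1+ix_2$. A triple $(P,Q,R)$ of entire functions is \emph{admissible} if $P$ and $Q$ have no common zero and
\be\label{wronskian}
P'Q-PQ'=R^2\not\equiv0 .
\ee
With such a triple we associate the meromorphic function $w=P/Q$, its spherical derivative $w^\#=|w'|/(1+|w|^2)$, and the spinor
\be\label{formula}
\psi=\frac{1}{\sqrt{2G(P,Q)}}\begin{pmatrix} i\,P\,\overline R\\ \overline Q\,R\end{pmatrix}.
\ee
At each point of $\C$ the order of $P'Q-PQ'$ is the local degree of $w$ minus one. So the functions $w$ which occur are the nonconstant meromorphic functions all of whose local degrees are odd.

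\begin{thm}\label{main}
Assume \eqref{positive}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every admissible triple, \eqref{formula} solves \eqref{system} and $|\psi|^2\asymp w^\#$. Conversely, every nontrivial localized solution is given by \eqref{formula}, for an admissible triple with $w^\#\to0$ at infinity. The triple is unique up to a common nowhere vanishing entire factor.
\item For a nontrivial localized solution,
\[
\psi\in L^4(\R^2,\C^2)\iff \psi(x)=o(|x|^{-1/2})\iff w\text{ is rational}.
\]
In this case let $d$ be the degree of $w$. The local degree of $w$ at $\infty$ is an odd number $2k+1$, we have $\psi\in E$, and
\[
\cL(\psi)=d\,L_0,\qquad L_0:=\pi\int_0^\infty\frac{ds}{\beta_1(1+s^2)+4\beta_2s}.
\]
Moreover, there is $(\Psi_1,\Psi_2)\neq(0,0)$ such that, as $|z|\to\infty$,
\be\label{decay}
\psi_1=\bar z^{-k-1}\big(\Psi_1+O(|z|^{-1})\big),\qquad \psi_2=z^{-k-1}\big(\Psi_2+O(|z|^{-1})\big),
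\ee
and if $\Psi_j=0$ then $|\psi_j|\asymp|z|^{-3k-2}$. In particular, $\psi\in L^2$ if and only if $k\geq1$.
\item A pair of integers $d\geq1$, $k\geq0$ occurs in \textup{(ii)} if and only if $d\geq2k+1$ and $d\neq2$.
\item There is a solution with $|\psi(x)|\leq C(1+|x|)^{-1/2}$ which is not in $L^4$. It belongs to $L^p$ for every $p>4$.
\end{enumerate}
\end{thm}

\begin{remark}
The triple $(\delta z,1,\sqrt\delta)$, $\delta>0$, gives \eqref{ansatz} with
\[
v(r)=\sqrt{\frac{2\delta}{\beta_1(1+\delta^4r^4)+4\beta_2\delta^2r^2}},\qquad u(r)=\delta r\,v(r).
\]
Up to sign, these are the solutions of \cite{B}, now in closed form. The equivariant solutions of \cite{BF} correspond to $w=cz^{\pm(2k+1)}$. By \textup{(iii)} there are solutions decaying exactly like $|x|^{-1}$ at every level $dL_0$ with $d\neq2$, while square-integrable ones have action at least $3L_0$.
\end{remark}

\begin{remark}
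The converse in \textup{(i)} only uses that $\psi$ is bounded and $\inf|\psi|=0$. The last condition cannot be dropped: the plane wave $e^{i(\beta_1+2\beta_2)x_1}(1,1)$ solves \eqref{system} and is not of the form \eqref{formula}.
\end{remark}

Our second result describes the solutions as critical points. Since $\cL$ is strongly indefinite, Morse indices are taken relative to the negative spectral subspace of $\cD$; the definition is recalled in Section \ref{variational}. Let $\cM_d\subset E$ be the set of solutions with action $dL_0$.

\begin{thm}\label{morse}
Assume \eqref{positive}, and let $d\geq1$, $d\neq2$. Then $\cM_d$ is a smooth submanifold of $E$ of real dimension $2d+4$. At every $\psi\in\cM_d$,
\[
\ker\cL''(\psi)=T_\psi\cM_d,
\]
and the relative Morse index of $\cL''(\psi)$ equals $3d-2$. The set $\cM_1$ of nontrivial solutions of least action is a single orbit of the conformal group $SL_2(\C)$, and contains the solutions \eqref{ansatz} of \cite{B}.
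\end{thm}

The remaining couplings are covered by the following statement.

\begin{thm}\label{indefinite}
Let $\beta_1,\beta_2\in\R$. If $\beta_1(\beta_1+2\beta_2)\leq0$, the only localized solution of \eqref{system} is $\psi=0$. If $\beta_1<0$ and $\beta_1+2\beta_2<0$, the map $(\psi_1,\psi_2)\mapsto(\psi_1,-\psi_2)$ is a bijection onto the solutions for $(-\beta_1,-\beta_2)$, to which Theorem \ref{main} applies.
\end{thm}

\begin{remark}
In the isotropic case, the description of finite-action solutions by rational maps and the list of action levels are already in \cite{X}, and the case $d=1$ of Theorem \ref{morse} is essentially in \cite{BMW,I}. To our knowledge, the results on infinite-action solutions, and the nullity and index for $d\geq3$, are new in that case too.

The classification follows Hopf's classical strategy \cite{H}: a holomorphic quadratic differential is shown to vanish. That such a differential should exist is suggested by the correspondence, known in field theory, between bosonic Gross--Neveu models and sigma models; see Bykov \cite{By}. Here the target is the sphere with metric $|dw|^2/G(w,1)$, which for $2\beta_2>\beta_1>0$ is the ``sausage'' of \cite{FOZ}. We use no result from that literature.
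\end{remark}

Theorem \ref{main} is proved in Section \ref{classification}. In Section \ref{variational} we factorize the second variation and prove Theorem \ref{morse}. Section \ref{last} contains the proof of Theorem \ref{indefinite}.

\section{Classification and asymptotics}\label{classification}

We write $\partial=\frac12(\partial_{x_1}-i\partial_{x_2})$, $\db=\frac12(\partial_{x_1}+i\partial_{x_2})$, and take as unknown
\[
F=(g,f):=(-i\psi_1,\overline{\psi_2}).
\]
Then $G(F)=G(\psi)$. Subscripts on $G$ denote Wirtinger derivatives in the two complex variables, and repeated indices are summed. Let
\[
\omega\big((g,f),(\tilde g,\tilde f)\big):=f\tilde g-g\tilde f,\qquad X:=(G_f,-G_g).
\]
The system \eqref{system} and the action become
\be\label{ham}
\partial F=X(F),\qquad \cL=\int_{\R^2}\Re\omega(F,\partial F)-G(F).
\ee
By the definition of $X$,
\be\label{X}
\omega(\phi,X(\xi))=G_i(\xi)\phi^i,\qquad G_i(\xi)X^i(\xi)=0\qquad(\xi,\phi\in\C^2).
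\ee
The key property is that $G(\lambda\xi)=|\lambda|^4G(\xi)$ for all \emph{complex} $\lambda$. It gives $X(\lambda\xi)=\lambda\bar\lambda^2X(\xi)$ and the Euler identities
\be\label{euler}
G_i\xi^i=2G,\qquad G_{ij}\xi^j=G_i,\qquad G_{i\bar j}\overline{\xi^j}=2G_i .
\ee
In the next two lemmas and in Proposition \ref{structure}, $\beta_1$ and $\beta_2$ are arbitrary real numbers. The first lemma is standard (compare \cite{W,BF}).

\begin{lemma}\label{regularity}
Every solution is smooth. A solution in $L^p(\R^2)$, $4\leq p<\infty$, is localized. A bounded solution has bounded gradient. The zeros of a nontrivial solution are isolated, and $w=g/f$ extends to a continuous map $\C\to\Ch$.
\end{lemma}

\begin{proof}
Write $X(F)=AF$, where $A$ is a measurable complex matrix with $|A|\leq C|F|^2$. Let $K$ be convolution with $1/(\pi\bar z)$. It inverts $\partial$, and maps $L^{4/3}$ to $L^4$ and $L^{8/5}$ to $L^8$.

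Let $D$ be a disc of radius $\rho$, and let $\chi\in C_c^\infty(D)$ equal $1$ on the concentric disc $\frac12D$. Then $h=\chi F$ satisfies $h=K(1_DAh)+K(F\partial\chi)$. If $\|F\|_{L^4(D)}$ is below a fixed constant, the operator $K1_DA$ has norm at most $\frac12$ on both $L^4$ and $L^8$. The Neumann series gives $\|h\|_{L^8}\leq C_\rho\|F\|_{L^4(D)}$. Hence $\partial F\in L^{8/3}(\frac12D)$, and
\[
\sup_{\frac14D}|F|\leq C_\rho\|F\|_{L^4(D)} .
\]
Taking $D$ small gives local boundedness. Taking unit discs far from the origin gives the second assertion. Interior elliptic estimates then give smoothness and the gradient bound.

For the last assertion we use Carleman's similarity principle. On a small disc $D$, the contraction principle gives a continuous invertible matrix $M\in W^{1,4}(D)$ with $M=I+K(1_DAM)$. Then $\partial(M^{-1}F)=0$, so $M^{-1}F$ is antiholomorphic. By connectedness, a nontrivial $F$ vanishes on no open set. Near a zero $z_0$ it therefore has the form $(\bar z-\bar z_0)^jF_1$, with $F_1$ continuous and $F_1(z_0)\neq0$.
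\end{proof}

\begin{lemma}\label{hopf}
For every solution, $T:=\omega(F,\db F)$ is antiholomorphic.
\end{lemma}

\begin{proof}
By \eqref{ham}, \eqref{X} and \eqref{euler},
\be\label{trace}
\omega(F,\partial F)=2G(F).
\ee
We have $\partial T=\omega(\partial F,\db F)+\omega(F,\partial\db F)$. Computing the last term by applying $\db$ to \eqref{trace}, we get
\[
\partial T=2\,\db\big(G(F)\big)-2\,\omega(\db F,\partial F).
\]
On the other hand, \eqref{X} gives
\[
\db\big(G(F)\big)=G_i(F)\,\db F^i+\overline{G_i(F)X^i(F)}=\omega(\db F,\partial F).
\]
Thus $\partial T=0$.
\end{proof}

\begin{prop}\label{structure}
Let $F\not\equiv0$ be a bounded solution with $\inf|F|=0$. Then $F=\lambda\xi$, where $\lambda$ is a smooth function and $\xi=(P,Q)$ is a pair of entire functions without common zeros. The function $w=P/Q$ is not constant, and
\be\label{key}
P'Q-PQ'=2\bar\lambda^2\,G(\xi).
\ee
\end{prop}

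\begin{proof}
By Lemma \ref{regularity}, $|T|\leq C|F|$. By Lemma \ref{hopf} and Liouville's theorem, $T$ is constant, and so $T=0$. Since $T=f^2\db(g/f)=-g^2\db(f/g)$, the map $w=g/f$ is holomorphic into $\Ch$ away from the zeros of $F$. It is continuous across these isolated points, hence meromorphic on $\C$. Write $w=P/Q$ with $P,Q$ entire and without common zeros. Then $F=\lambda\xi$ with $\lambda$ smooth, and \eqref{trace} reads
\[
\lambda^2\omega(\xi,\xi')=2|\lambda|^4G(\xi).
\]
This is \eqref{key} where $\lambda\neq0$, and hence everywhere by continuity.

Suppose that $w$ is constant. We may take $\xi$ constant, and then \eqref{ham} gives $\partial\lambda=\mu\lambda\bar\lambda^2$ for some $\mu\in\C$. If $\mu=0$, then $\lambda$ is antiholomorphic and bounded with $\inf|\lambda|=0$, so $\lambda=0$. If $\mu\neq0$, then $p=2\bar\mu\lambda^2$ solves $\partial p=|p|^2$. For real $\chi\in C_c^\infty(\R^2)$ we get
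\[
\int\chi^2|p|^2=-2\int\chi p\,\partial\chi,\qquad\text{so that}\qquad \|\chi p\|_{L^2}\leq2\|\partial\chi\|_{L^2}.
\]
Logarithmic cutoffs, for which $\chi\to1$ and $\|\partial\chi\|_{L^2}\to0$, show that $p=0$. In both cases $F\equiv0$, a contradiction.
\end{proof}

From here until Section \ref{last} we assume \eqref{positive}. Given an admissible triple, we set
\be\label{frame}
\xi=(P,Q),\quad N=\sqrt{2G(\xi)},\quad \ell=\partial\log N,\quad e_1=\frac{\xi}{N},\quad e_2=\frac{X(\xi)}{N}.
\ee
Then \eqref{formula} reads $F=\overline R\,e_1$. By \eqref{X} and \eqref{euler}, $\omega(e_1,e_2)=1$ and $G_i(\xi)e_2^i=0$. Moreover,
\be\label{xiprime}
\xi'=\ell\,\xi+\frac{R^2}{N}e_2,\qquad\text{that is,}\qquad \partial e_1=\frac{R^2}{N^2}e_2 .
\ee
Indeed, the coefficient of $e_2$ is determined by $\omega(\xi,\xi')=R^2$, and that of $\xi$ by $G_i(\xi)(\xi')^i=\partial(G(\xi))=2G(\xi)\ell$.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(i)}]
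For an admissible triple, \eqref{xiprime} gives
\[
\partial F=\frac{\overline R\,R^2}{N^3}X(\xi)=X\Big(\frac{\overline R}{N}\,\xi\Big)=X(F).
\]
Since $N\asymp|\xi|^2$, we have $|F|^2=|R|^2|\xi|^2/N^2\asymp|R|^2/|\xi|^2=w^\#$.

Conversely, let $F=\lambda\xi$ be as in Proposition \ref{structure} and put $R:=\bar\lambda\sqrt{2G(\xi)}$. This function is continuous, and by \eqref{key} its square is the entire function $P'Q-PQ'\not\equiv0$. So $R$ is holomorphic away from its isolated zeros, and therefore entire. The triple $(P,Q,R)$ is admissible and $F=\overline R\,\xi/N$.

Finally, $F$ determines $w$, hence $\xi$ up to a nowhere vanishing entire factor. The pair $F,\xi$ then determines $R$, and multiplying $P,Q,R$ by a common factor of this kind leaves $F$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(ii)}]
We have $G(F)=|R|^4/(4G(\xi))=|w'|^2/(4G(w,1))$. By the area formula,
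\be\label{area}
\int_{\R^2}G(F)=\int_\C\frac{\#w^{-1}(y)}{4G(y,1)}\,dA(y).
\ee
If $w$ is transcendental, the right side is infinite by Picard's theorem, so $\psi\notin L^4$. By a theorem of Lehto \cite{L}, a transcendental meromorphic function also satisfies $\limsup_{z\to\infty}|z|w^\#(z)\geq\frac12$. So in this case $\psi$ is not $o(|x|^{-1/2})$.

Now let $w$ be rational of degree $d$. We can take $P,Q$ to be coprime polynomials with $\max(\deg P,\deg Q)=d$, and then $R$ is a polynomial. In the coordinate $\zeta=-1/z$, the polynomials
\be\label{chart}
\tilde\xi(\zeta)=\zeta^d\xi(-1/\zeta),\qquad \tilde R(\zeta)=\zeta^{d-1}R(-1/\zeta)
\ee
again form an admissible triple. If $k$ is the order of $\tilde R$ at $0$, the local degree of $w$ at $\infty$ is $2k+1$, and $\deg R=d-1-k$. Inserting the leading terms of $\xi$ and $R$ in $F=\overline R\,\xi/N$ gives \eqref{decay}. If $\Psi_j=0$, then $w(\infty)$ is $0$ or $\infty$, so $|\psi_1/\psi_2|=|w|\asymp|z|^{\mp(2k+1)}$. This gives the rate $|z|^{-3k-2}$.

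In particular $\psi=O(|x|^{-1})$, which completes the proof of the equivalences. Also $\nabla\psi=O(|x|^{-2})$, so $\nabla\psi\in L^{4/3}$ and $\psi\in E$. By \eqref{trace} we have $\cL(\psi)=\int G(F)$, and by \eqref{area} this equals $dL_0$.
\end{proof}

For the last two parts we use a classical construction. Take three sheets lying over the same segment of $\C$, slit them along it, and glue the sides of the slits cyclically. This creates two points of local degree $3$ and no other ramification. We call this a \emph{triple gluing}.

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(iii)}]
A local degree cannot exceed the degree, so $d\geq2k+1$. A rational map of degree $2$ has points of local degree $2$, so $d\neq2$.

Conversely, $w=z^{2k+1}$ realizes $(2k+1,k)$. For $k\geq1$, the function
\[
w=\frac{z^{2k+1}}{2k+1}+\frac{2z^k}{k}-\frac1z,\qquad w'=\Big(z^k+\frac1z\Big)^2,
\]
realizes $(2k+2,k)$. Composing the case $k=1$ with $1/z$ realizes $(4,0)$.

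It remains to pass from $(d,k)$ to $(d+2,k)$. Choose a short segment avoiding $w(\infty)$ and the critical values of $w$. Make a triple gluing of one sheet of $w$ over this segment with two new copies of $\Ch$. By the Riemann--Hurwitz formula the new surface is again a sphere. Uniformize it so that the old point $\infty$ stays at $\infty$. We obtain a rational map of degree $d+2$ with odd local degrees, and with local degree $2k+1$ at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(iv)}]
Fix disjoint compact segments $I_0,I_1\subset\C$ and copies $S_n$, $n\in\Z$, of $\Ch$. For every $j\in\Z$, make a triple gluing of $S_{2j},S_{2j+1},S_{2j+2}$ along $I_{j\bmod2}$. We obtain a connected Riemann surface $\widetilde\Sigma$ and a holomorphic map $\Pi:\widetilde\Sigma\to\Ch$ with local degrees $1$ and $3$.

The shift $n\mapsto n+4$ acts freely and properly discontinuously, and preserves $\Pi$. The quotient is a four-sheeted cover of $\Ch$ with four points of local degree $3$, hence a torus. Therefore $\widetilde\Sigma\cong\C\setminus\{0\}$, with a coordinate $y$ in which the shift is $y\mapsto\tau y$, $|\tau|\neq1$. Since $\Pi(\tau y)=\Pi(y)$, the function $|y|\,\Pi^\#(y)$ is bounded.

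Let $\Gamma\subset S_0$ be a smooth Jordan curve separating $I_0$ from $I_1$. It divides $\widetilde\Sigma$ into two noncompact pieces. After replacing $y$ by $1/y$ if necessary, the piece containing the sheets $n\geq1$ is a punctured disc around $y=\infty$. Cap this piece with the unslit disc of $\Ch$ which is bounded by $\Gamma$ and contains $I_1$. The map $\Pi$ extends to the resulting surface $\Sigma$, and $\Sigma\cup\{y=\infty\}$ is a sphere. So $\Sigma\cong\C$, with a coordinate $z=cy+O(1)$, $c\neq0$, near infinity.

In this coordinate $\Pi$ is a meromorphic function $w$ on $\C$ with odd local degrees and $w^\#=O(|z|^{-1})$. It has infinitely many sheets, so it is not rational. The claim follows from (i) and (ii).
\end{proof}

\section{Variational characterization}\label{variational}

We regard $E$ as a real Hilbert space with norm $\||\cD|^{1/2}\cdot\|_{L^2}$. Let $E^\pm$ be the positive and negative spectral subspaces of $\cD$. Consider quadratic forms $B$ on $E$ which differ from $\frac12\int\langle\cD\phi,\phi\rangle$ by a compact form. This is the case if the difference is given by a matrix potential in $L^2(\R^2)$. If $E_B^\pm$ are the positive and negative spectral subspaces of $B$, set
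\[
m^\pm(B)=\dim(E_B^\pm\cap E^\mp)-\dim\big((E_B^\pm)^\perp\cap E^\pm\big).
\]
The \emph{relative Morse index} is $m(B):=m^-(B)$. We use the following standard properties of relative dimensions (see \cite{Ab}).
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $m$ is constant along continuous paths of nondegenerate forms.
\item Let $M$ be a compact form which is definite on $\ker B$. For small $s>0$ the form $B+sM$ is nondegenerate. Its index is $m(B)$ if $M$ is positive on $\ker B$, and $m(B)+\dim\ker B$ if $M$ is negative there.
\item $m^-(B)+\dim\ker B+m^+(B)=0$.
\end{enumerate}

Fix $\psi\in\cM_d$, given by a polynomial triple, and keep the notation \eqref{frame}. Variations $\phi$ are written in the variables $(g,f)$. Let $\cP_n$ be the space of polynomials of degree at most $n$.

A function $u$ on $\C$ has \emph{weight} $(m,n)$ if we regard it as a section of the line bundle over $\Ch$ in which it is represented, in the chart $\zeta=-1/z$, by $\zeta^m\bar\zeta^nu(-1/\zeta)$. Regularity on $\Ch$ refers to both charts. For instance, $\cP_n$ is the space of holomorphic sections of weight $(n,0)$, and $R$ has exactly $d-1$ zeros on $\Ch$, counted with multiplicity. By \eqref{chart}, the local formulas below take the same form in both charts. The weights of $N$, $e_1$, $e_2$ are $(d,d)$, $(0,-d)$, $(0,d)$, and $F$ and $\phi$ have weight $(0,-1)$. We decompose
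\[
\phi=a\,e_1+b\,e_2,\qquad a\text{ of weight }(0,d-1),\quad b\text{ of weight }(0,-d-1).
\]
Integrands of weight $(-2,-2)$ are densities on $\Ch$, so integration by parts produces no boundary terms.

\begin{lemma}\label{hessian}
Let $V=2|R|^2/N^2$ and $U=G_{i\bar j}(F)e_2^i\overline{e_2^j}$. The form $B:=\frac12\cL''(\psi)$ is given by
\[
B(\phi)=B_*(\phi)-\int\big(V|a|^2+U|b|^2\big),
\]
where, for $\phi\in C_c^\infty$,
\be\label{Bstar}
B_*(\phi):=\Re\int\big(\omega(\phi,\partial\phi)-G_{ij}(F)\phi^i\phi^j\big)=2\Re\int a\,\partial b .
\ee
Moreover, $2\,\db\ell=UV$.
\end{lemma}

\begin{proof}
By \eqref{ham} and Taylor's formula, $B=B_*-\int G_{i\bar j}(F)\phi^i\overline{\phi^j}$. Differentiating $\omega(e_1,e_2)=1$ and using \eqref{xiprime}, we find $\partial e_2=\theta e_1$ for some function $\theta$. Thus
\[
\omega(\phi,\partial\phi)=a\,\partial b-b\,\partial a+\frac{R^2}{N^2}a^2-\theta b^2 .
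\]
By homogeneity, $G_{ij}(F)=R^2N^{-2}G_{ij}(\xi)$. So \eqref{euler} gives $G_{ij}(F)e_1^ie_1^j=R^2/N^2$ and $G_{ij}(F)e_1^ie_2^j=0$. Applying $\partial$ to $G_i(\xi)e_2^i=0$ gives
\[
\frac{R^2}{N}G_{ij}(\xi)e_2^ie_2^j+\theta N=0,
\]
that is, $G_{ij}(F)e_2^ie_2^j=-\theta$. The terms in $a^2$ and $b^2$ therefore cancel, which proves \eqref{Bstar}.

Similarly, $G_{i\bar j}(F)=|R|^2N^{-2}G_{i\bar j}(\xi)$, and \eqref{euler} gives $G_{i\bar j}(F)\phi^i\overline{\phi^j}=V|a|^2+U|b|^2$. Finally, \eqref{xiprime} and \eqref{euler} give
\[
\partial\db\big(G(\xi)\big)=G_{i\bar j}(\xi)(\xi')^i\overline{(\xi')^j}=2N^2|\ell|^2+|R|^2U .
\]
Since $G(\xi)=N^2/2$, the left side equals $N^2(2|\ell|^2+\db\ell)$. Hence $\db\ell=|R|^2U/N^2$.
\end{proof}

Let $\sigma=(1+|z|^2)^{d-1}$. It has the same weight $(d-1,d-1)$ as $U$, so $U/\sigma$ is bounded. For $t\geq0$ put $B_t=B+t\int\sigma|b|^2$. All the potentials in $B_*$ and $B_t$ are bounded by $C(1+|z|^2)^{-1}|\phi|^2$, so these forms are of the type considered above. The kernel of $B_t$ consists of the solutions, smooth on $\Ch$, of
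\be\label{linear}
\partial b=V\bar a,\qquad \partial a=-(U-t\sigma)\bar b .
\ee
Indeed, an element of the kernel solves this elliptic system on $\C$ and lies in $L^4$ in both charts. A point is removable for square-integrable solutions of a first order system in the plane, so the solution is smooth on $\Ch$. Conversely, smooth sections of weight $(0,-1)$ belong to $E$. The same remarks apply to the other forms used below. Note that $a$ is determined by $b$ in \eqref{linear}.

For $Y$ of weight $(2d,0)$, set
\[
b_Y:=\frac{\overline R\,Y}{N^2},\qquad \nabla Y:=N^2\partial(N^{-2}Y)=\partial Y-2\ell Y .
\]
Then $b_Y$ has weight $(0,-d-1)$, and by Lemma \ref{hessian},
\be\label{commutator}
\partial b_Y=\overline R\,N^{-2}\nabla Y,\qquad \db\nabla Y=\nabla\db Y-UVY .
\ee

\begin{lemma}\label{kernel}
If $\phi\in\ker B$, then $b=b_Y$ for some $Y\in\cP_{2d}$, and $\nabla Y=2R\bar a$.
\end{lemma}

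\begin{proof}
Away from the zeros of $R$, define $Y=N^2b/\overline R$. The first equation in \eqref{linear} says that $\nabla Y=2R\bar a$. The second, with $t=0$, then gives $\db\nabla Y=-UVY$. By \eqref{commutator}, $\partial(N^{-2}\db Y)=0$. Hence
\[
\overline R^2N^{-2}\db Y=\overline R\,\db b-\overline{R'}\,b+2\bar\ell\,\overline R\,b
\]
is antiholomorphic away from the zeros of $R$. The right side is smooth on $\C$ and is $O(|z|^{-3})$, so it vanishes identically. Thus $Y$ is holomorphic away from the zeros of $R$.

Let $z$ be a local coordinate centered at a zero of $R$ on $\Ch$, of order $j$. Then $\bar z^jY$ is smooth. Applying $\db^j$ shows that $Y$ is bounded near $0$, so the singularity is removable.
\end{proof}

\begin{prop}\label{manifold}
The set $\cM_d$ is a submanifold of $E$ of dimension $2d+4$, and $T_\psi\cM_d=\ker B$.
\end{prop}

\begin{proof}
Let $\cZ_d\subset\cP_d^2\times\cP_{d-1}$ be the set of admissible triples $(\xi,R)$ of degree $d$. It is defined, inside an open set, by the equation $\omega(\xi,\xi')-R^2=0$ in $\cP_{2d-2}$.

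For $\dot\xi\in\cP_d^2$ put $Y=\omega(\xi,\dot\xi)$. Since $P$ and $Q$ are coprime, the map $\dot\xi\mapsto Y$ has kernel $\C\xi$. Counting dimensions, it is onto $\cP_{2d}$. By \eqref{xiprime}, the variation of $\omega(\xi,\xi')$ in the direction $\dot\xi$ is
\be\label{Wdot}
\dot W=Y'-2\,\omega(\xi',\dot\xi)=\nabla Y-\frac{2R^2}{N}\,\omega(e_2,\dot\xi).
\ee
At a zero of $R$ of order $j$, and for $0\leq n<j$, it follows that $\dot W^{(n)}$ equals $Y^{(n+1)}$ plus a linear combination of $Y,\dots,Y^{(n)}$. We can therefore prescribe $\dot W$ modulo $R$ by prescribing $j+1$ Taylor coefficients of $Y$ at each such zero. These are at most $2(d-1)$ conditions, and by Hermite interpolation they can be met in $\cP_{2d}$. So $(\dot\xi,\dot R)\mapsto\dot W-2R\dot R$ is onto $\cP_{2d-2}$. Hence $\cZ_d$ is a complex manifold of dimension $(3d+2)-(2d-1)=d+3$.

The group $\C^*$ acts freely and properly on $\cZ_d$ by scalar multiplication. By Theorem \ref{main}, formula \eqref{formula} induces a smooth map $\cZ_d/\C^*\to E$ which is a bijection onto $\cM_d$. Its differential sends $(\dot\xi,\dot R)$ to an element $\phi\in\ker B$ with
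\[
b=\omega(e_1,\phi)=b_Y,\qquad Y=\omega(\xi,\dot\xi).
\]
If $Y=0$, then $(\dot\xi,\dot R)$ is tangent to the $\C^*$-orbit. So the map is an immersion.

Conversely, let $\phi\in\ker B$. Take $Y$ as in Lemma \ref{kernel}, and $\dot\xi$ with $\omega(\xi,\dot\xi)=Y$. By \eqref{Wdot} and $\nabla Y=2R\bar a$, the quotient $\dot R:=\dot W/(2R)$ has no pole on $\Ch$, so it belongs to $\cP_{d-1}$. Then $(\dot\xi,\dot R)$ is tangent to $\cZ_d$. Its image has the same component $b$ as $\phi$, and hence equals $\phi$. Thus the range of the differential is $\ker B$, and $\dim_\R\ker B=2(d+2)$.

Finally, by the Lyapunov--Schmidt reduction, all critical points near $\psi$ lie on a submanifold of dimension $\dim\ker B$. Our immersion has the same dimension, so it fills a neighborhood of $\psi$ in that submanifold. It is therefore an embedding.
\end{proof}

We turn to the index. We first reduce its computation to counting the kernels of the forms $B_t$.

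\begin{lemma}\label{flow}
We have $m(B)=d+\sum_{t>0}\dim_\R\ker B_t$, and the sum is finite.
\end{lemma}

\begin{proof}
The kernel of $B_*$ is given by $\partial a=\partial b=0$. In view of the weights, this means $b=0$ and $\bar a\in\cP_{d-1}$. So it has real dimension $2d$. The isometry $(g,f)\mapsto(ig,if)$ of $E$ changes the sign of $\int\langle\cD\phi,\phi\rangle$ and, by \eqref{Bstar}, the sign of $B_*$. Therefore $m^+(B_*)=m^-(B_*)$, and (c) gives $m(B_*)=-d$.

Fix $t_1>0$ such that $U-t_1\sigma<0$, and consider $B_*+s(B_{t_1}-B_*)$ for $0<s\leq1$. An element of its kernel solves \eqref{linear} with the right sides multiplied by $s$. Hence
\[
s\int V|a|^2=\int a\,\partial b=-\int b\,\partial a=s\int(U-t_1\sigma)|b|^2 ,
\]
which forces $a=b=0$. These forms are thus nondegenerate, and the same argument applies to $B_t$ for $t\geq t_1$. On $\ker B_*$ the form $B_{t_1}-B_*$ equals $-\int V|a|^2$, which is negative definite. By (a) and (b), $m(B_{t_1})=-d+2d=d$.

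For each $t\geq0$, the form $\int\sigma|b|^2$ is positive definite on $\ker B_t$. By (b), the values of $t$ with $\ker B_t\neq0$ are isolated. At each of them $m(B_t)$ is continuous from the right, and its left limit exceeds it by $\dim\ker B_t$. The formula follows.
\end{proof}

Next we eliminate $a$. Let $L^2(\sigma)$, $L^2(V)$, $L^2(V^{-1})$ be the $L^2$ spaces with the indicated densities. For $b$ of weight $(0,-d-1)$, consider the Hermitian form
\[
q(b)=\int\big(V^{-1}|\partial b|^2-U|b|^2\big),\qquad \cV=\{b\in L^2(\sigma):\partial b\in L^2(V^{-1})\},
\]
where $\partial b$ is taken in distributions on $\Ch$. Since $V^{-1}\geq c(1+|z|^2)^{d+1}$, elliptic estimates show that $\cV$ embeds in the $H^1$ sections over $\Ch$. So $q$ is a densely defined, closed, semibounded form on $L^2(\sigma)$ with discrete spectrum.

\begin{lemma}\label{schur}
For $t\geq0$, the map $\phi\mapsto b$ is a bijection from $\ker B_t$ onto the eigenspace of $q$ for the eigenvalue $-t$.
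\end{lemma}

\begin{proof}
A section $b\in\cV$ lies in that eigenspace if and only if $a:=\overline{\partial b}/V\in L^2(V)$ satisfies
\be\label{weak}
\int a\,\partial\tilde b=\int(U-t\sigma)\,\bar b\,\tilde b\qquad\text{for all }\tilde b\in\cV .
\ee
Smooth solutions of \eqref{linear} have $b\in\cV$ and satisfy \eqref{weak}. For the converse, we must show that $a$ is not singular at the zeros of $R$.

We use two facts about the line bundles $\mathcal O(n)$ over $\Ch$, in complex conjugate form. First, $H^1(\Ch,\mathcal O(d-1))=0$. So there is an $H^1$ section $a_0$ of weight $(0,d-1)$ with $\partial a_0=-(U-t\sigma)\bar b$. By \eqref{weak},
\[
\int(a-a_0)\,\partial\tilde b=0\qquad\text{for all }\tilde b\in\cV .
\]
Second, by Serre duality, an $L^2$ section $h$ of weight $(-2,-d-1)$ has the form $\partial\tilde b$ with $\tilde b\in H^1$ if and only if $\int h\bar p=0$ for all $p\in\cP_{d-1}$. If moreover $h\in L^2(V^{-1})$, then $\tilde b\in\cV$.

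Thus the functional defined by $a-a_0$ on $L^2(V^{-1})$ vanishes on the common kernel of the functionals defined by the $\bar p$. Since $\cP_{d-1}$ is finite dimensional, $a-a_0=\bar p$ for some $p\in\cP_{d-1}$. So $(a,b)$ is an $H^1$ solution of \eqref{linear} on $\Ch$, and it is smooth.
\end{proof}

\begin{prop}\label{count}
The form $q$ has exactly $d-1$ negative eigenvalues, counted with complex multiplicity.
\end{prop}

\begin{proof}
Let $n$ be their number. For smooth $Y$ of weight $(2d,0)$ we have $b_Y\in\cV$. By \eqref{commutator} and two integrations by parts, we get the Bochner--Kodaira identity
\be\label{bochner}
q(b_Y)=\frac12\int N^{-2}\big(|\nabla Y|^2-UV|Y|^2\big)=\frac12\int N^{-2}|\db Y|^2 .
\ee
In particular, $q$ vanishes on $\{b_Y:Y\in\cP_{2d}\}$, a space of dimension $2d+1$. By the min-max principle, $q$ has at least $2d+1$ nonpositive eigenvalues. By Proposition \ref{manifold} and Lemma \ref{schur}, exactly $d+2$ of them are zero. Hence $n\geq d-1$.

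Now let $b$ lie in the sum of the negative eigenspaces. By Lemma \ref{schur} and \eqref{linear}, $b$ and $\partial b/\overline R$ are smooth on $\Ch$. Let $z$ be a local coordinate centered at a zero of $R$ of order $j$. Then $\partial b=\bar z^jh$ with $h$ smooth. Solve $\partial h_1=h$ locally with $h_1$ smooth. The function $b-\bar z^jh_1$ is antiholomorphic, so $b/\bar z^j$ is smooth as soon as
\[
b(0)=\db b(0)=\dots=\db^{j-1}b(0)=0 .
\]
Over all zeros of $R$, these are $d-1$ complex linear conditions. If $n\geq d$, some nonzero $b$ in the sum of the negative eigenspaces satisfies them all. Then $b=b_Y$ with $Y$ smooth, and \eqref{bochner} contradicts $q(b)<0$. Hence $n\leq d-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{morse}]
The statements on the manifold and the kernel are Proposition \ref{manifold}. By Lemmas \ref{flow} and \ref{schur} and Proposition \ref{count},
\[
m(B)=d+2(d-1)=3d-2 .
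\]
By Theorem \ref{main}, the least action of a nontrivial critical point is $L_0$, attained exactly for $d=1$. In that case $R$ is a constant, which we normalize to $1$. Then $P=p_1z+p_0$ and $Q=q_1z+q_0$ with $p_1q_0-p_0q_1=1$, and
\[
F(z)=\frac{1}{\overline{q_1z+q_0}}\;F_0\Big(\frac{p_1z+p_0}{q_1z+q_0}\Big),\qquad F_0(z):=\frac{(z,1)}{\sqrt{2G(z,1)}} .
\]
This is the orbit of $F_0$ under the conformal action of $SL_2(\C)$ on spinors. The solutions of \cite{B} are given by the triples $(\delta z,1,\pm\sqrt\delta)$, which have degree $1$.
\end{proof}

\section{The indefinite case}\label{last}

When $G$ has a nonzero root, identity \eqref{key} forces $w$ to omit values.

\begin{proof}[Proof of Theorem \ref{indefinite}]
The second assertion is immediate from \eqref{system}. For the first, assume that $\beta_1(\beta_1+2\beta_2)\leq0$ and that $F$ is a nontrivial localized solution. Write $F=\lambda\xi$ as in Proposition \ref{structure}, so that $w=P/Q$ is not constant.

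Suppose that $G(\xi(z_0))=0$, and let $j\geq1$ be the local degree of $w$ at $z_0$. If $Q(z_0)\neq0$, then $G(\xi)=|Q|^4G(w,1)=O(|z-z_0|^j)$. If $Q(z_0)=0$, the same bound follows from $G(\xi)=|P|^4G(1,1/w)$. But the left side of \eqref{key} vanishes at $z_0$ to order exactly $j-1$, a contradiction. So $G(\xi)$ has no zeros.

If $\beta_1\neq0$, the polynomial $\beta_1(1+s^2)+4\beta_2s$ takes the values $\beta_1$ at $s=0$ and $2(\beta_1+2\beta_2)$ at $s=1$. It therefore has a root $s_0\in(0,1]$, and $w$ omits the circle $|w|^2=s_0$. Then $w$ or $1/w$ is bounded, and $w$ is constant.

If $\beta_1=0$, then $G(\xi)=\beta_2|PQ|^2$, so $w$ omits $0$ and $\infty$. The function $w'/w$ is entire, and by \eqref{key},
\[
\Big|\frac{w'}{w}\Big|=\frac{|P'Q-PQ'|}{|PQ|}=2|\beta_2|\,|\lambda|^2|PQ|\leq|\beta_2|\,|F|^2\longrightarrow0\qquad\text{as }|z|\to\infty .
\]
Again $w$ is constant. Both cases contradict Proposition \ref{structure}.
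\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} A. Abbondandolo, \emph{Morse Theory for Hamiltonian Systems}, Chapman \& Hall/CRC, 2001.

\bibitem{A} B. Ammann, \emph{The smallest Dirac eigenvalue in a spin-conformal class and cmc immersions}, Comm. Anal. Geom. 17 (2009).

\bibitem{AS} J. Arbunich and C. Sparber, \emph{Rigorous derivation of nonlinear Dirac equations for wave propagation in honeycomb structures}, J. Math. Phys. 59 (2018).

\bibitem{B} W. Borrelli, \emph{Weakly localized states for nonlinear Dirac equations}, arXiv:1802.05617.

\bibitem{BF} W. Borrelli and R. L. Frank, \emph{Sharp decay estimates for critical Dirac equations}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1809.01417.

\bibitem{BMW} W. Borrelli, A. Malchiodi and R. Wu, \emph{Ground state Dirac bubbles and Killing spinors}, Comm. Math. Phys. 383 (2021).

\bibitem{BC} H. Brezis and J.-M. Coron, \emph{Convergence of solutions of $H$-systems or how to blow bubbles}, Arch. Rational Mech. Anal. 89 (1985).

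\bibitem{By} D. Bykov, \emph{Sigma models as Gross--Neveu models}, arXiv:2106.15598.

\bibitem{FOZ} V. A. Fateev, E. Onofri and Al. B. Zamolodchikov, \emph{Integrable deformations of the $O(3)$ sigma model. The sausage model}, Nuclear Phys. B 406 (1993).

\bibitem{FW} C. L. Fefferman and M. I. Weinstein, \emph{Honeycomb lattice potentials and Dirac points}, J. Amer. Math. Soc. 25 (2012).

\bibitem{FW2} C. L. Fefferman and M. I. Weinstein, \emph{Waves in honeycomb structures}, Journ\'ees \'equations aux d\'eriv\'ees partielles (2012).

\bibitem{H} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.

\bibitem{I} T. Isobe, \emph{A perturbation method for spinorial Yamabe type equations on $S^m$ and its application}, Math. Ann. 355 (2013).

\bibitem{L} O. Lehto, \emph{The spherical derivative of meromorphic functions in the neighbourhood of an isolated singularity}, Comment. Math. Helv. 33 (1959).

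\bibitem{W} C. Wang, \emph{A remark on nonlinear Dirac equations}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{X} T. Xu, \emph{Energy gaps for critical Dirac equations on spheres}, arXiv:2611.16355.

\end{thebibliography}

\end{document}
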